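\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\wf}{\widetilde{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Univalence of lifts of harmonic mappings]{A Short Proof of the Univalence Criterion for Lifts of Harmonic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C99; Secondary 31A05, 53A10}
\keywords{Harmonic mapping, Schwarzian derivative, minimal surface, quaternion}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the Chuaqui--Duren--Osgood criterion for univalence of the Weierstrass--Enneper lift of a harmonic mapping. Along a diameter the lift is written as a quotient of two quaternion-valued functions, and the product rule shows that both satisfy the same second order identity. One integration then gives univalence. Ahlfors' Schwarzian, M\"obius transformations of space, and the curvature theory of curves are not needed.
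\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schwarzian derivative} of a locally univalent analytic function $f$ in the unit disk $\D$ is
\[
\Sch f=(f''/f')'-\tfrac12(f''/f')^2 .
\]
It vanishes when $f$ is a M\"obius transformation. Its bearing on univalence comes from the fact that, for every constant $c$, the functions
\begin{equation}\label{eq:classical}
(f')^{-1/2}\qquad\text{and}\qquad (f-c)(f')^{-1/2}
\end{equation}
both solve the equation $w''+\frac12(\Sch f)w=0$. If $f$ takes the value $c$ twice, the second solution has two zeros, and this cannot happen when $\Sch f$ is small.

Nehari \cite{N49}, \cite{N54} developed this idea into a family of sharp criteria. Following \cite{CDO}, call a positive, even, continuous function $p$ on $(-1,1)$ a \emph{Nehari function} if $(1-x^2)^2p(x)$ is nonincreasing for $0\le x<1$ and each nontrivial solution of $u''+pu=0$ has at most one zero in $(-1,1)$. Examples are $\pi^2/4$ and $(1-x^2)^{-2}$. Nehari's theorem says that $f$ is univalent whenever $|\Sch f(z)|\le2p(|z|)$ for such a $p$. Chuaqui, Duren, and Osgood \cite{CDO} extended it to minimal surfaces. The purpose of this note is to prove their theorem by finding a substitute for the pair \eqref{eq:classical}, after which the classical reasoning applies.

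Let $f=h+\overline g$ be a harmonic mapping, with $h$ and $g$ analytic in $\D$, and assume that
\begin{equation}\label{eq:standing}
e^{\sigma}=|h'|+|g'|>0\qquad\text{and}\qquad g'/h'=q^2,
\end{equation}
where $q$ is meromorphic in $\D$. Local univalence of $f$ is not assumed. The \emph{Weierstrass--Enneper lift}
\[
\wf=(\Re f,\ \Im f,\ W),\qquad W(z)=2\Im\int_0^z h'(\zeta)q(\zeta)\,d\zeta,
\]
parametrizes a minimal surface with metric $e^{2\sigma}|dz|^2$ and Gauss curvature $K=-e^{-2\sigma}\Delta\sigma$. The Schwarzian of $f$, introduced in \cite{CDO03}, is
\[
\Sch f=2(\sigma_{zz}-\sigma_z^2),\qquad \sigma_z=\tfrac12(\sigma_x-i\sigma_y),\quad z=x+iy .
\]
Here is the main theorem of \cite{CDO}.

\begin{thm}[Chuaqui, Duren, and Osgood]\label{thm:main}
Suppose that the harmonic mapping $f=h+\overline g$ satisfies \eqref{eq:standing}, that $p$ is a Nehari function, and that
\begin{equation}\label{eq:criterion}
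|\Sch f(z)|+e^{2\sigma(z)}|K(\wf(z))|\le2p(|z|),\qquad z\in\D .
\end{equation}
Then the lift $\wf:\D\to\mathbb R^3$ is univalent.
\end{thm}

The proof in \cite{CDO} goes through Ahlfors' Schwarzian $S_1$ for curves in $\mathbb R^n$ \cite{A}. It first bounds $S_1$ along the lift of a diameter, using a consequence of the Frenet--Serret formulas, a formula for geodesic curvature, and an estimate of normal curvature by the principal curvatures. It then quotes the injectivity theorem of Chuaqui and Gevirtz \cite{CG} for curves with $S_1\le 2p$. A brief proof of the required case of that theorem, in quantitative form, appears in \cite{CDO09}. It rests on Sturm comparison and on the invariance of $S_1$ under inversions of space, which takes a separate calculation. Stowe \cite{St} later obtained a very general criterion by extending Ahlfors' operator to conformal immersions. Chuaqui's proof \cite{C} of that criterion for minimal disks again relies on $S_1$ and on \cite{CG}.

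We replace this apparatus by a two-line calculation with quaternions (Lemma \ref{lem:pair}). It produces a function $w$ on $(-1,1)$, vanishing exactly where $\wf$ takes a prescribed value, for which
\begin{equation}\label{eq:key}
\langle w'',w\rangle+\tfrac12\bigl(\Re\Sch f-e^{2\sigma}K\bigr)|w|^2=0 .
\end{equation}
Thus the curvature term in \eqref{eq:criterion}, with its coefficient, comes from an identity, and no geometric estimate is required.

The other ingredients are known. The quaternionic form of the Weierstrass--Enneper formulas is the spinor representation \cite{KPP}, \cite{KS}, and the same representation is standard for space curves \cite{CLM}. The modulus $|w|$ is the comparison function in the proof of \cite[Theorem 2]{CDO09}, where it is studied by means of $S_1$. The integration in Lemma \ref{lem:curve} is the classical Jacobi--Picone argument, in the spirit of \cite{N49}. The passage from a diameter to the whole disk is due to Nehari \cite{N54} and is used in the same way in \cite{CDO}. What appears to be new is the identity \eqref{eq:key} and its use to prove univalence.

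Sections 2 and 3 contain the complete proof. Section 4, which is only illustrative, follows the argument through an extremal example.

\section{Quaternions and univalence along curves}

Write the quaternions as $\HH=\mathbb C\oplus\mathbb Cj$, where $j^2=-1$ and $jc=\overline c\,j$ for $c\in\mathbb C$. Conjugation sends $j$ to $-j$ and reverses the order of products. The Euclidean inner product on $\HH=\mathbb R^4$ is $\langle\alpha,\beta\rangle=\Re(\alpha\overline\beta)$. Since $|\alpha\beta|=|\alpha||\beta|$, polarization gives
\begin{equation}\label{eq:similarity}
\langle\gamma\alpha,\gamma\beta\rangle=\langle\alpha\gamma,\beta\gamma\rangle=|\gamma|^2\langle\alpha,\beta\rangle .
\end{equation}
We regard $\mathbb R^3$ as the space $\Im\HH=\mathbb Ri\oplus\mathbb Cj$ of quaternions orthogonal to $1$.

Throughout this section $\psi:(-1,1)\to\HH\setminus\{0\}$ is a smooth function, and $X:(-1,1)\to\Im\HH$ is a curve with
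\begin{equation}\label{eq:spinor}
X'=\psi j\overline\psi .
\end{equation}
One should think of $\psi$ as a square root of $X'$. The substitutes for \eqref{eq:classical} are then
\[
v=\overline\psi^{\,-1}\qquad\text{and}\qquad w=Xv .
\]
Define a real function $P$, which depends only on $\psi$, by
\begin{equation}\label{eq:P}
\langle v'',v\rangle+P|v|^2=0 .
\end{equation}

\begin{lem}\label{lem:pair}
The function $w$ also satisfies $\langle w'',w\rangle+P|w|^2=0$.
\end{lem}

\begin{proof}
From $\overline\psi v=1$ we get $X'v=\psi j$ and $v'=-v\overline{\psi'}v$. Hence $w'=\psi j+Xv'$ and
\[
w''=\psi'j+X'v'+Xv''=\bigl(\psi'j\overline\psi-\psi j\overline{\psi'}\bigr)v+Xv''.
\]
The quantity in parentheses is the sum of $\psi'j\overline\psi$ and its conjugate. It is therefore real, and so orthogonal to $X$. Taking the inner product with $w=Xv$ and using \eqref{eq:similarity}, we obtain
\[
\langle w'',w\rangle=\langle Xv'',Xv\rangle=|X|^2\langle v'',v\rangle=-P|w|^2 .\qedhere
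\]
\end{proof}

\begin{lem}\label{lem:curve}
If $P\le p$ for some Nehari function $p$, then $X$ is univalent in $(-1,1)$.
\end{lem}

\begin{proof}
Let $u$ solve $u''+pu=0$ with $u(0)=1$ and $u'(0)=0$. This solution is even and has at most one zero, so it has none. Put $m=u'/u$. Then $m'=-p-m^2$, and Lemma \ref{lem:pair} gives
\begin{equation}\label{eq:picone}
\bigl(\langle w',w\rangle-m|w|^2\bigr)'=|w'-mw|^2+(p-P)|w|^2 .
\end{equation}
Suppose that $X(x_1)=X(x_2)$ with $x_1<x_2$. Subtracting a constant from $X$, we may assume that $X$, and hence $w$, vanishes at both points. The left side of \eqref{eq:picone} then has integral zero over $[x_1,x_2]$, while both terms on the right are nonnegative. Thus $w'=mw$ on this interval, which says that $w/u$ is constant there. Since $w(x_1)=0$, both $w$ and $X$ vanish on $[x_1,x_2]$. This contradicts $|X'|=|\psi|^2>0$.
\end{proof}

\section{Univalence of the lift: Proof of Theorem 1}

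We identify the lift $\wf$ with the map $Wi+fj$ into $\Im\HH$. The next lemma computes $P$ along the real diameter. Together with Lemma \ref{lem:pair}, it yields \eqref{eq:key}.

\begin{lem}\label{lem:lift}
If $f$ satisfies \eqref{eq:standing}, then the restriction $X$ of $\wf$ to $(-1,1)$ has a representation \eqref{eq:spinor} for which
\[
2P=\Re\Sch f+\Delta\sigma .
\]
\end{lem}

\begin{proof}
At a zero of $h'$ we have $g'\ne0$, so $h'=g'/q^2$ vanishes to even order. Hence $h'=a^2$ for some function $a$ analytic in $\D$. The meromorphic function $b=qa$ is also analytic, because $b^2=g'$. Put $\psi=a+jb$. Then $|\psi|^2=|a|^2+|b|^2=e^\sigma>0$, and since $ab=h'q$,
\[
\psi j\overline\psi=(aj-\overline b)(\overline a-jb)
=(ab-\overline{ab})+(a^2+\overline b^{\,2})j=W_x\,i+f_x\,j .
\]
This is \eqref{eq:spinor}.

Next, $|v|^2=e^{-\sigma}$ and $|v'|=|v|^2|\psi'|$, while the analyticity of $a$ and $b$ gives $|\psi'|^2=|a'|^2+|b'|^2=\frac14\Delta(e^\sigma)$. Since $(|v|^2)''=2\langle v'',v\rangle+2|v'|^2$, the definition \eqref{eq:P} becomes
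\begin{align*}
2P=\frac{2|v'|^2-(|v|^2)''}{|v|^2}
&=\tfrac12e^{-\sigma}\Delta(e^\sigma)-e^\sigma(e^{-\sigma})_{xx}\\
&=\tfrac12(\Delta\sigma+\sigma_x^2+\sigma_y^2)+\sigma_{xx}-\sigma_x^2\\
&=\tfrac12(\sigma_{xx}-\sigma_{yy}-\sigma_x^2+\sigma_y^2)+\Delta\sigma .
\end{align*}
The first term in the last line is $2\Re(\sigma_{zz}-\sigma_z^2)=\Re\Sch f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Any two points of $\D$ lie on a hyperbolic geodesic, so it is enough to show that $\wf$ is univalent on each geodesic. After a rotation, a geodesic meets the imaginary axis orthogonally at a point $i\rho$ with $0\le\rho<1$. Every geodesic is therefore the image of $(-1,1)$ under an automorphism of $\D$ of the form
\[
T(z)=e^{i\theta}\,\frac{z+i\rho}{1-i\rho z}.
\]
For $-1<x<1$ we have
\[
|T(x)|^2=\frac{x^2+\rho^2}{1+\rho^2x^2}\ge x^2,\qquad
|T'(x)|=\frac{1-|T(x)|^2}{1-x^2}.
\]
Since $p$ is even and $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$, it follows that
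\begin{equation}\label{eq:nehari}
|T'(x)|^2\,p(|T(x)|)\le p(x).
\end{equation}

The harmonic mapping $F=f\circ T$ satisfies \eqref{eq:standing} with $q\circ T$ in place of $q$ and $\tau=\sigma\circ T+\log|T'|$ in place of $\sigma$. Its lift is $\wf\circ T$, up to a translation. Because $\tau_z=(\sigma_z\circ T)T'+\frac12T''/T'$ and $\Sch T=0$, one more differentiation gives
\[
\Sch F=(\Sch f\circ T)\,T'^2,\qquad \Delta\tau=\bigl((\Delta\sigma)\circ T\bigr)|T'|^2 .
\]
Now $|\Delta\sigma|=e^{2\sigma}|K|$, so \eqref{eq:criterion} and \eqref{eq:nehari} imply that
\[
\Re\Sch F(x)+\Delta\tau(x)\le2\,|T'(x)|^2\,p(|T(x)|)\le2p(x),\qquad -1<x<1 .
\]
By Lemma \ref{lem:lift}, applied to $F$, this says that $P\le p$. Lemma \ref{lem:curve} then shows that $\wf\circ T$ is univalent in $(-1,1)$, as required.
\end{proof}

\section{The catenoid and the case of equality}

The following example is a rotation of Example 1 in \cite{CDO}. For $t>0$ and $c\ge(1+\sqrt2)e^t$, let
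\[
h(z)=ce^{itz},\qquad g(z)=c^{-1}e^{-itz}.
\]
The lift of $f=h+\overline g$ takes its values in a catenoid. With $\eta=\log c-ty$ we find $e^\sigma=2t\cosh\eta$, and so
\[
\Sch f=\frac{t^2}{2}-\frac{t^2}{\cosh^2\eta},\qquad
e^{2\sigma}|K|=\Delta\sigma=\frac{t^2}{\cosh^2\eta}.
\]
The choice of $c$ ensures that $\cosh^2\eta\ge2$ in $\D$. The left side of \eqref{eq:criterion} is therefore identically $t^2/2$.

On the real diameter $\psi(x)=e^{itx/2}\psi(0)$ and $v(x)=e^{itx/2}v(0)$. Thus $P=t^2/4$, in agreement with Lemma \ref{lem:lift}. After a translation of the lift,
\[
X(x)=(c+c^{-1})(e^{itx}+1)\,j,\qquad
w(x)=2(c+c^{-1})\cos(tx/2)\,j\,v(0).
\]
Take $p=\pi^2/4$, so that $u(x)=\cos(\pi x/2)$. If $t=\pi$, then $w/u$ is constant and both terms on the right of \eqref{eq:picone} vanish. The image of the diameter is a circle that closes up exactly at $x=\pm1$. If $t>\pi$, the zeros $\pm\pi/t$ of $w$ lie inside the disk and univalence fails. This recovers the observation in \cite{CDO} that the constant $\pi^2/2$ cannot be increased.

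\medskip
\noindent\textbf{Remark.} In general $2P$ differs from Ahlfors' Schwarzian of $X$. If $\kappa_e$ denotes the normal curvature of the lifted diameter, then Lemma \ref{lem:lift} and \cite[Lemma 1]{CDO} give
\[
2P-S_1X=\tfrac12e^{2\sigma}\bigl(|K|-\kappa_e^2\bigr).
\]
The right side is the nonnegative amount given up in the curvature estimate of \cite{CDO}. It vanishes along lines of curvature, such as the circle above.

\end{document}
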